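# Exact ancilla-free circuits of near-linear size and polylogarithmic depth for spin eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Total spin eigenfunctions are natural initial states for quantum simulations of magnets and molecules. For spins coupled one at a time, the best known exact circuits without ancillae have quadratic size and linear depth. Two exact, ancilla-free constructions are presented here, both valid for every coupling tree on $n$ spins. The first uses $O(n\log n)$ gates for sequential coupling and $O(n\log^2 n)$ gates in general. It rests on an encoding of bosons whose ladder operators have exact block encodings of logarithmic size. The second has polylogarithmic depth and $n\,\mathrm{polylog}\,n$ gates. These bounds are optimal in the worst case up to polylogarithmic factors.

## I. Introduction

When a Hamiltonian commutes with $\hat S^2$ and $\hat S_z$, it is useful to start its simulation from an eigenfunction of both operators. A basis of such states is obtained by coupling the spins along a binary tree and fixing every intermediate spin.

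Carbone, Galli, Motta and Jones [1] prepared sequentially coupled eigenfunctions exactly and without ancillae, using exponentially many gates. Polynomial circuits are known for Dicke states [2] and for other special families [3]. Tao, Wang and Zuo [4] extended the Dicke circuits to all coupling trees, with $O(n^2)$ gates and depth $O(n)$ in the sequential case. For Dicke states, Huang *et al.* [5] reached size $O(n)$ and depth $O(\log n)$.

Another line of work uses ancillary label registers [6–8]. If an error $\epsilon$ is allowed, the Schur transform takes $n\,\mathrm{polylog}(n/\epsilon)$ gates [6]. Prakash *et al.* [9] reduced its depth to $\mathrm{polylog}(n/\epsilon)$ by means of a fast approximate Clebsch–Gordan transform, also found by Guan and Katiyar [10]. These near-linear circuits evaluate irrational numbers to finite precision. Making them exact by tabulating the angles brings back at least quadratic cost.

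Here we show that near-linear size and polylogarithmic depth require neither errors nor ancillae, for any coupling tree. Section II derives the two constructions. Section III collects their costs and compares them with lower bounds, and Section IV discusses limitations. The Appendices prove the subroutines of the second construction.

## II. Methods

Circuits consist of arbitrary single-qubit gates and CNOTs between any two qubits, with no measurements. Every unitary on $O(1)$ qubits then costs $O(1)$ gates [11].

Let $V_\ell$ be the spin-$\ell$ space. The addition theorem defines the isometry

$$
W^{\ell_1\ell_2}_{\ell}|\ell,m\rangle=\sum_\mu C^{\ell,m}_{\ell_1,m-\mu,\ell_2,\mu}\,|\ell_1,m-\mu\rangle|\ell_2,\mu\rangle . \tag{1}
$$

By Schur's lemma, every map $V_\ell\to V_{\ell_1}\otimes V_{\ell_2}$ that commutes with rotations is a multiple of it.

A *coupling tree* $T$ is a binary tree with $n$ leaves and a spin at each vertex. The leaves have spin $1/2$, the root has spin $\ell$, and each vertex obeys the addition rules. Applying Eq. (1) from the root to the leaves gives the eigenfunction $|T,m\rangle$. The tree is *sequential* if every internal vertex has a leaf as a child. We construct circuits on exactly $n$ qubits such that

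$$
U_T\,|\ell-m\rangle|0\cdots0\rangle=|T,m\rangle\qquad(m=-\ell,\dots,\ell), \tag{2}
$$

with $\ell-m$ written in binary.

A circuit $U$ *block-encodes* $A=QUP$, where $P$ and $Q$ project on the admissible input and output strings (labels in range, work qubits zero). The reversed circuit block-encodes $A^\dagger$. Products are obtained by recording the intermediate tests in fresh flag qubits. Convex combinations are obtained by preparing an index register, selecting a term and undoing the preparation [12]. We use the following standard form of amplitude amplification [13].

**Lemma 1.** Let $\sigma>0$ be known. With $O(1/\sigma)$ uses of $U$, $U^\dagger$ and the reflections about $P$ and $Q$, one can map $\psi\mapsto A\psi/\sigma$ exactly, for all $\psi$ with $A^\dagger A\psi=\sigma^2\psi$.

*Proof.* Take the least $k\ge0$ for which $\theta=\pi/(4k+2)$ satisfies $\sin\theta\le\sigma$. Rotating one extra work qubit reduces $\sigma$ to $\sin\theta$. Put $\phi=A\psi/\sigma$. Then $QU\psi=\sin\theta\,\phi$ and $UPU^\dagger\phi=\sin\theta\,U\psi$. Hence $(2UPU^\dagger-1)(1-2Q)$ rotates the plane of $\phi$ and $U\psi$ by $2\theta$, and $k$ such rotations take $U\psi$ to $\phi$. ∎

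### A. Ladder construction

#### 1. Encoding of a bosonic mode

Following Schwinger [14], we represent $|\ell,m\rangle$ by two modes with occupations $\ell+m$ and $\ell-m$. The costly part of a ladder operator is the factor $\sqrt h$ at occupation $h$, which is usually supplied by one rotation for each value of $h$ [15].

We replace it by a matrix square root. Let $h=\sum_{i<q}h_i2^i$. On $q$ further qubits, take the anticommuting Pauli strings $\gamma_i=Z_0\cdots Z_{i-1}X_i$, and define

$$
\Gamma(h)=\sum_{i<q}h_i\,2^{i/2}\gamma_i,\qquad\text{so that}\qquad\Gamma(h)^2=h. \tag{3}
$$

For $h\geq1$, the matrix $G(h)=\Gamma(h)/\sqrt h$ is Hermitian and unitary. This identity goes back to Dirac and has other uses in quantum algorithms [16]. Our observation is that the unwanted factor $G(h)$ can be absorbed into the number states. Define

$$
|\bar h\rangle=|h\rangle\otimes G(h)G(h-1)\cdots G(1)|0\cdots0\rangle,\qquad
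a=\sum_{h=1}^{2^q-1}|h-1\rangle\langle h|\otimes\Gamma(h). \tag{4}
$$

Since $G(h)^2=1$, we have, for $1\le h<2^q$,

$$
a|\bar h\rangle=\sqrt h\,|\overline{h-1}\rangle,\qquad a^\dagger|\overline{h-1}\rangle=\sqrt h\,|\bar h\rangle . \tag{5}
$$

Increasing $q$ only pads $|\bar h\rangle$ with zeros, so $q$ can be chosen anew for each operation.

Put $\nu=\sum_{i<q}2^{i/2}$. The following circuit block-encodes $a/\nu$.

1. Prepare a one-hot index $i$ with probabilities $2^{i/2}/\nu$, using a chain of two-qubit rotations.
2. Raise a flag if $h_i=0$.
3. Apply $\gamma_i$. Each $X$ is controlled by an index bit, and each $Z$ by a running parity of index bits, which is then uncomputed.
4. Undo step 1 and decrement $h$ modulo $2^q$.

This takes $O(q)$ gates and work qubits. If all occupations involved are at most $N\ge1$, we choose $N<2^q\le2N$, and then $\nu<4\sqrt N$.

#### 2. Splitting a spin

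Exchanging $\ell_1$ and $\ell_2$ changes Eq. (1) by a fixed sign, so assume $\ell_2\le\ell_1$. The input spin $\ell$ occupies modes $a,b$, and modes $c,d$ are empty. Consider Schwinger's rotation-invariant operators

$$
F=a^\dagger d^\dagger-b^\dagger c^\dagger,\qquad E=c^\dagger a+d^\dagger b,
$$

and the nonnegative integers

$$
r=\ell_1+\ell_2-\ell,\qquad t=\ell-\ell_1+\ell_2 .
$$

Note that $r+t=2\ell_2$ and $t\le\ell$. The operator $E^tF^r$ leaves $2\ell_1$ bosons in $a,b$ and $2\ell_2$ in $c,d$. It is therefore a real multiple of $W^{\ell_1\ell_2}_\ell$.

Let $N_1,N_2$ count the bosons in the two pairs of modes. Then

$$
[F^\dagger,F]=N_1+N_2+2,\qquad[E^\dagger,E]=N_1-N_2,\qquad[E^\dagger,F]=0 .
$$

Every input $\psi$ is annihilated by $F^\dagger$ and $E^\dagger$. Commuting these operators to the right gives

$$
\begin{aligned}
F^\dagger F\,(F^i\psi)&=(i+1)(2\ell+i+2)\,F^i\psi,\\
E^\dagger E\,(E^iF^r\psi)&=(i+1)(2\ell-i)\,E^iF^r\psi .
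\end{aligned} \tag{6}
$$

The eigenvalues for $i<r$ and $i<t$, respectively, are positive and independent of $\psi$. Lemma 1 thus applies the $r+t$ normalized factors exactly, one after another. The result is $W^{\ell_1\ell_2}_\ell$ up to a fixed sign, which we remove.

At each step, choose the register lengths to cover the occupations before and after the step, so that truncation does not affect Eq. (6). With occupation bounds $N_1,N_2$, the operator $F$ or $E$ is block-encoded with normalization below $32\sqrt{N_1N_2}$.

For a factor $F$, take $N_1=2\ell+i+1$ and $N_2=i+1$. Then $\sigma>1/32$.

For a factor $E$, take $N_1=2\ell+r$ and $N_2=r+t$. Using $2\ell-i\ge\ell$ and then $t\le\ell$,

$$
\sum_{i<t}\frac1{\sigma_i}\le32\sqrt{\frac{(2\ell+r)(r+t)}{\ell}}\sum_{i<t}\frac1{\sqrt{i+1}}
\le64\sqrt{(2t+r)(r+t)}=O(\ell_2). \tag{7}
$$

A vertex with $n_v$ leaves therefore costs $O(\min(\ell_1,\ell_2)\log n_v)$ gates on $O(\log n_v)$ qubits.

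#### 3. Computational cost

Fix a constant $n_0$ such that all the $O(\log n_v)$-qubit routines of this subsection fit in $n_v$ qubits whenever $n_v\ge n_0$. Trees with fewer than $n_0$ leaves are handled by a circuit of constant size.

We first encode the root. Compute $\ell+m$ from $\ell-m$. For each of the two occupations $h$, and for $x=1,\dots,2\ell$ in turn, apply $G(x)$ conditioned on $h\ge x$. The coefficients of $\Gamma(x)$ sum to $O(\sqrt x)$, so Lemma 1 implements $G(x)$ with $O(\log n)$ gates. The encoding costs $O(n\log n)$.

We then descend the tree. Each pending spin is stored on the leaf qubits of its own subtree, and the other qubits of that subtree are zero and serve as workspace.

After a split, any children with fewer than $n_0$ leaves are converted to their final states by one unitary on $O(1)$ qubits. There is room for it, because both its input and its output fit beside the register of any larger child. Then $O(\log n_v)$ swaps move each child onto its own leaves.

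Let $n_v'$ be the number of leaves of the smaller child of $v$. Since $\min(\ell_1,\ell_2)\le n_v'/2$, the total gate count is

$$
O\big(\Lambda(T)\log n\big),\qquad\Lambda(T)=\sum_v n_v' . \tag{8}
$$

A sequential tree has $\Lambda=n-1$. In general $\Lambda\le n\log_2n$, because the subtree containing a given leaf at least doubles whenever that leaf is counted.

### B. Parallel construction

Below, $\tilde O$ hides a fixed power of $\log n$, and *width* is the total number of qubits used. A spin state is stored as the binary integer $\ell-m$.

#### 1. Subroutines

The recoupling of three spins reads

$$
(W^{jK_1}_{j'}\otimes1)\,W^{j'K_2}_{j''}=\sum_Ku(K)\,(1\otimes W^{K_1K_2}_K)\,W^{jK}_{j''}, \tag{9}
$$

where $u$ is the real unit vector

$$
u(K)=(-1)^{j+K_1+K_2+j''}\sqrt{(2j'+1)(2K+1)}\begin{Bmatrix}j&K_1&j'\\K_2&j''&K\end{Bmatrix}.
$$

The Appendices construct four exact subroutines, each of which restores its work qubits. Here $1\le s\le R\le n$ and $1\le L\le n$.

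- **(S) Splitting.** Apply $W^{\ell_1\ell_2}_\ell$, with labels at most $R/2$ read from quantum registers and $2\ell_2\le s$. The width is $\tilde O(s)$ and the depth is $\tilde O(R/s)$.
- **(R) Recoupling.** For fixed $j,j',j''\le n/2$, and $K_1+K_2\le L/2$ read from registers, prepare $\sum_Ku(K)|K\rangle$. The width is $\tilde O(L)$ and the depth is $\tilde O(1)$.
- **(V) Large vertex.** Apply $W^{\ell_1\ell_2}_\ell$ for fixed labels with $\ell_1+\ell_2\le n/2$. For any $s\ge\sqrt n$, the width is $\tilde O(s)$ and the depth is $\tilde O((n/s)^2)$.
- **(M) Spin readout.** On $L$ qubits, map $\psi|0\rangle\mapsto\sum_K\Pi_K\psi\,|K\rangle$, where $\Pi_K$ projects on total spin $K$. The width is $\tilde O(L)$ and the depth is $\tilde O(1)$.

#### 2. Processing a path in parallel

Consider a path in $T$ with spins $j_0,\dots,j_p$, listed from bottom to top. Suppose the $p\ge1$ subtrees branching off it contain $L\le s$ leaves in total. The path and these subtrees define an isometry

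$$
Y:V_{j_p}\to V_{j_0}\otimes(\mathbb C^2)^{\otimes L}.
$$

As in Ref. [9], we recouple to a shallow tree.

Arrange the $p$ side spins in a balanced binary tree. Apply Eq. (9) at each of its vertices, from the bottom up. At the vertex joining the intervals $(x,y]$ and $(y,z]$ of the path, the fixed spins are $(j,j',j'')=(j_x,j_y,j_z)$.

Treat each side subtree in the same way, along the path that always enters the larger child and ends at a leaf (its heavy path [17]). The root spin of that subtree stays fixed. Subtrees branching off a heavy path have at most half the leaves, so this recursion has $O(\log n)$ levels. The outcome is a tree $T'$ of height $O(\log^2n)$ on the $L$ leaves, and an expansion

$$
Y=\sum_\kappa A(\kappa)\,(1\otimes\Phi_\kappa)\,W^{j_0K(\kappa)}_{j_p}. \tag{10}
$$

Here $\kappa$ is a labelling of $T'$ with root spin $K(\kappa)$, and $\Phi_\kappa$ is the corresponding isometry into the leaves. Up to a fixed overall sign, $A(\kappa)$ is a product of factors $u(K_v)$. There is one for each vertex whose label is not fixed, and it depends only on that label and the labels of its two children.

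We implement Eq. (10) in four steps.

1. Prepare $\sum_\kappa A(\kappa)|\kappa\rangle$ with (R), from the leaves of $T'$ to its root.
2. Apply $W^{j_0K(\kappa)}_{j_p}$ with (S), taking $R=n$.
3. Apply $\Phi_\kappa$ with (S), from the root to the leaves. At each vertex, set both size parameters equal to its number of leaves.
4. Erase the label of each vertex by applying the inverse of (M) to the qubits below it.

Step 4 works because, in the term $\kappa$, the qubits below $v$ have total spin exactly $K_v$. It leaves those qubits unchanged, so the terms add up to $Y$.

Vertices on the same level of $T'$ have disjoint leaves and are processed simultaneously. Thus $Y$ takes width $\tilde O(s)$ and depth $\tilde O(n/s)$.

#### 3. Computational cost

Set $s=\lfloor n/\log_2^Cn\rfloor$. Choose the constants $C$ and $n_0$ so that, for $n\ge n_0$, the widths $\tilde O(s)$ above are at most $n/2$ and $\sqrt n\le s\le n/2$. Smaller trees again have circuits of constant size.

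Follow the heavy path from the root for as long as the side subtrees contain at most $s$ leaves in total. Apply $Y$ to this segment, unless it is empty. Then apply (V) to the vertex at its lower end. Both operations fit in the $n$ qubits and have depth $\tilde O(1)$.

Two subtrees remain. The larger has fewer than $n-s$ leaves, by maximality of the segment. The smaller has at most $n/2\le n-s$. Move the finished qubits to their places and the two spin registers to their own leaves. This takes two layers of swaps, since every permutation is a product of two involutions. Now recurse on the two subtrees in parallel.

Each round shrinks every pending subtree by a factor of at most $1-1/(2\log_2^Cn)$. There are therefore $O(\log^{C+1}n)$ rounds, and the total depth is $\tilde O(1)$. A circuit of this depth on $n$ qubits has $\tilde O(n)$ gates.

## III. Results

**Theorem.** For every coupling tree $T$ on $n\ge2$ spins, Eq. (2) is realized exactly, without ancillae or measurements, by:

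1. a circuit with $O(n\log^2n)$ gates, and with $O(n\log n)$ gates if $T$ is sequential;
2. a circuit with depth $(\log n)^{O(1)}$ and $n(\log n)^{O(1)}$ gates.

The two parts were proved in Sections II A and II B. The table compares them with earlier circuits.

| Construction | States | Exact | Ancillae | Gates | Depth |
|---|---|---|---|---|---|
| Ref. [1] | sequential | yes | none | $2^{O(n)}$ | $2^{O(n)}$ |
| Ref. [4] | sequential | yes | none | $O(n^2)$ | $O(n)$ |
| Ref. [5] | Dicke | yes | none | $O(n)$ | $O(\log n)$ |
| Ref. [9] | Schur basis | no | yes | $n\,\mathrm{polylog}(n/\epsilon)$ | $\mathrm{polylog}(n/\epsilon)$ |
| Sec. II A | sequential | yes | none | $O(n\log n)$ | $O(n\log n)$ |
| Sec. II A | any tree | yes | none | $O(n\log^2n)$ | $O(n\log^2n)$ |
| Sec. II B | any tree | yes | none | $n\,\mathrm{polylog}\,n$ | $\mathrm{polylog}\,n$ |

*Lower bounds.* The usual light-cone argument applies to every tree shape. Maximal labels and $m=n/2-1$ give the Dicke state of weight one, for which

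$$
\langle Z_iZ_j\rangle-\langle Z_i\rangle\langle Z_j\rangle=-4/n^2\qquad(i\ne j).
$$

Any two outputs must therefore have intersecting past light cones. This requires at least $n-1$ CNOTs and depth at least $\frac12\log_2n$. Part 1 is thus within one logarithm of the worst-case optimum for sequential trees. Part 2 is optimal up to polylogarithmic factors in size and depth simultaneously.

*Superpositions.* The same bounds hold for any state $\sum_mx_m|T,m\rangle$. Its input register can be prepared with $O(n)$ gates [18], or in polylogarithmic depth with $O(\log n)$ of the table gates of Appendix A.

*Exact Schur transform.* For a balanced tree, steps 3 and 4 of Section II B map a superposition of labels $(\kappa,m)$ to the corresponding superposition of eigenfunctions. Their inverse is an exact Schur transform in that coupling basis, with $\tilde O(n)$ gates, $\tilde O(n)$ ancillae and depth $\tilde O(1)$.

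## IV. Conclusions

Every spin eigenfunction defined by a coupling tree can be prepared exactly on its own qubits, with near-linear size and polylogarithmic depth.

These results are asymptotic, and they assume continuous single-qubit rotations and unrestricted connectivity. The ladder construction has closed-form angles, but amplitude amplification gives it a sizeable prefactor. We claim no advantage for a few spins.

The parallel construction has a large exponent, which we have not optimized. It uses the approximate transform of Refs. [9,10] as a subroutine. Some of its angles depend on matrix elements of that polylogarithmic-width circuit, and direct classical evaluation of these takes quasipolynomial time. Whether size $O(n)$ and depth $O(\log n)$ are attainable for all trees remains open.

## Appendix A: Exact preparation of coupling coefficients

Call a computation *fast* if it has a Boolean circuit of size $\tilde O(s)$ and depth $\tilde O(1)$. It can then be done reversibly in width $\tilde O(s)$ and depth $\tilde O(1)$. Multiplication of $\tilde O(s)$-bit integers is fast [19]. So is the product of $O(s)$ matrices of constant size with $O(\log n)$-bit rational entries: clear denominators and multiply along a balanced tree.

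A *table gate* applies a prescribed single-qubit unitary for each of $O(R)$ values of a register. Euler angles reduce it to three diagonal gates and fixed single-qubit gates. A diagonal gate is applied $s$ values at a time: make $s$ copies of the register, test each against one value, apply phases to the test bits, and uncompute. The width is $\tilde O(s)$ and the depth is $\tilde O(R/s)$. Table gates can also load $\tilde O(1)$ bits of data.

The next lemma is an exact combination of conditional sampling, rejection sampling and inequality testing [20].

**Lemma 2.** Let $\psi_x(k)$, $0\le k\le s$, be real unit vectors, indexed by $O(\log n)$-bit labels $x$ whose validity can be tested fast. Suppose that:

1. each partial sum $\sum_{i\le k}\psi_x(i)^2$ is a ratio of integers that can be computed fast;
2. $\psi_x(k)=Z(x,k)\prod_{i=1}^{O(1)}\tau_i(g_i(x,k))$, where the integers $Z,g_i$ can be computed fast, each $g_i$ lies in a fixed interval of length $O(R)$, and the $\tau_i$ are positive functions with $|\log\tau_i|\le n^{O(1)}$.

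Then $|x\rangle|0\rangle\mapsto|x\rangle|\psi_x\rangle$ has an exact circuit of width $\tilde O(s)$ and depth $\tilde O(R/s)$.

*Proof.* Pad $\psi_x$ with zeros, and generate the $d=\lceil\log_2(s+1)\rceil$ bits of $k$ in order. Given a prefix, let $p$ be the conditional probability, under $\psi_x^2$, that the next bit is zero. Put $p=0$ if the prefix has zero weight. Compute $h=\lfloor dp\rfloor$ by assumption 1. Rotate the next qubit to probabilities

$$
\frac{h+1}{d+2},\qquad\frac{d-h+1}{d+2},
$$

and uncompute $h$. Each of these is at least $d/(d+2)$ times the true conditional probability. We obtain a state $\sum_k\sqrt{w(k)}\,|k\rangle$ with $w(k)>0$ and $w(k)\ge e^{-2}\psi_x(k)^2$.

The ratio $\rho=\psi_x(k)/\sqrt{w(k)}$ satisfies $|\rho|\le e$. It has the form in assumption 2, with $f=d+O(1)$ factors. Round each factor upward to a tabulated floating-point number $\hat\tau_i\le(1+1/f)\tau_i$ of $O(\log n)$ bits. Compute $\hat\rho=Z\prod_i\hat\tau_i$ without further rounding. Since $|\hat\rho|\le e^2<8$, we can write

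$$
\hat\rho/8=\pm\mu\,2^{-\eta},
$$

where $\mu\in[0,1)$ has $b=\tilde O(s)$ binary places and the integer $\eta\ge0$ has $O(\log n)$ bits.

Each factor of $\rho/8$ can now be block-encoded exactly.

- The sign is a phase gate.
- For $\mu$, apply Hadamards to $b$ work qubits, flag the values that are at least $2^b\mu$, and repeat the Hadamards.
- For $2^{-\eta}$, rotate one flag for each bit of $\eta$, controlled by that bit.
- For each $\tau_i/\hat\tau_i\le1$, rotate a flag with a table gate.

After the arithmetic is uncomputed, the block equals $|x\rangle\mapsto|x\rangle|\psi_x\rangle/8$. Lemma 1 completes the proof. ∎

We apply Lemma 2 to the coefficients of Eq. (1), as functions of $\mu$, and to $u(K)$ with $R=s=L$. In both cases the index is shifted to start at zero.

*Assumption 1.* Both vectors are eigenvectors of real symmetric tridiagonal matrices, with diagonal entries $\alpha$ and off-diagonal entries $\beta$. Write $[x]=x(x+1)$. For Eq. (1), the matrix is $\hat S^2$ and the eigenvalue is $\lambda=[\ell]$. With $m_1=m-\mu$,

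$$
\alpha_\mu=[\ell_1]+[\ell_2]+2\mu m_1,\qquad
\beta_{\mu,\mu+1}^2=(\ell_2-\mu)(\ell_2+\mu+1)(\ell_1+m_1)(\ell_1-m_1+1).
$$

For $u(K)$, the symmetric form of the Schulten–Gordon recurrence [21] has $\lambda=[j']$ and

$$
\alpha_K=[j]+[K_1]+\frac{([K]+[K_1]-[K_2])([j'']-[K]-[j])}{2[K]},
$$

$$
\beta_{K-1,K}^2=\frac{\Delta(K_1,K_2)\,\Delta(j,j'')}{4K^2(4K^2-1)},\qquad
\Delta(x,y)=\big(K^2-(x-y)^2\big)\big((x+y+1)^2-K^2\big).
$$

The fraction in $\alpha_K$ is omitted at $K=0$.

In both cases $\lambda$, $\alpha$ and $\beta^2$ are $O(\log n)$-bit rationals, and $\beta\ne0$ between allowed indices. The eigenvalue equation is

$$
\beta_k\psi_{k+1}=\delta_k\psi_k-\beta_{k-1}\psi_{k-1},\qquad\delta_k=\lambda-\alpha_k .
$$

Consider the vector

$$
(y_1,y_2,y_3,y_4)=\Big(\psi_k^2,\ \beta_{k-1}\psi_k\psi_{k-1},\ \beta_{k-1}^2\psi_{k-1}^2,\ \sum_{i<k}\psi_i^2\Big).
$$

Under $k\to k+1$ it becomes

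$$
\Big(\frac{\delta_k^2y_1-2\delta_ky_2+y_3}{\beta_k^2},\ \ \delta_ky_1-y_2,\ \ \beta_k^2y_1,\ \ y_1+y_4\Big).
$$

Its initial value is $\psi_0^2(1,0,0,0)$, with $\psi_0\neq0$. A product of at most $s$ rational matrices therefore gives any partial sum in units of $\psi_0^2$. Dividing by the full sum proves assumption 1.

*Assumption 2.* Racah's formulas [22] express each coefficient as a sign, times $O(1)$ factorials raised to powers $\pm\frac12$, times a sum $\sum_{z=z_0}^{z_1}(-1)^zf(z)$. Here $f(z)$ is a ratio of $O(1)$ factorials, whose arguments are $\pm z$ plus affine functions of the labels. The length $z_1-z_0$ is at most $2\ell_2$ for Eq. (1), and at most $K_1+K_2-K$ for $u(K)$. Both are at most $s$.

Write $f(z+1)/f(z)=p_1(z)/p_2(z)$, where $p_1,p_2$ are products of $O(1)$ positive linear factors. The sum equals $Zf(z_0)/\prod_{z_0\le z<z_1}p_2(z)$, with

$$
Z=\sum_{y=z_0}^{z_1}(-1)^y\prod_{z_0\le z<y}p_1(z)\prod_{y\le z<z_1}p_2(z).
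$$

This integer is computed fast by composing the linear maps $(v,Z)\mapsto(-p_1v,\ p_2Z-p_1v)$, starting from $v=Z=(-1)^{z_0}$.

The product of the $p_2(z)$ is again a ratio of $O(1)$ factorials. Every factorial argument is $O(n)$, and is a continuous piecewise affine function, with bounded slopes, of the labels held in registers. Those labels vary over ranges of length $O(R)$, so the arguments do too. This holds even when the fixed spins $j,j',j''$ are much larger than $R$.

Subroutine (R) follows. Subroutine (S) follows after replacing $m$ by $m-\mu$ reversibly.

## Appendix B: Removing errors by symmetry

Throughout this Appendix, $\sqrt R\le s\le R$. We call a circuit *cheap* if it has width $\tilde O(s)$ and depth $\tilde O((R/s)^2)$.

### 1. Exact rotations

A fixed rotation of a spin $\ell\le R/2$, with $\ell$ held in a register, is cheap. Use (S) with $\ell=\ell_1+\ell_2$ to split the spin successively into $\lceil R/s\rceil$ pieces, each of spin at most $s/2$. Storing them takes $\tilde O(R/s)\le\tilde O(s)$ qubits.

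Treat the pieces one at a time. Split a piece along a balanced tree into $s$ spins equal to $0$ or $1/2$, rotate those equal to $1/2$, and undo the splitting. Finally, merge the pieces. All intermediate labels are chosen as functions of $\ell$, by filling from the left. The splittings commute with rotations, so their inverses restore all work qubits.

Rotations about $z$ by an angle that is affine in an integer register are products of $O(\log^2n)$ controlled phases. Conjugation by a fixed rotation turns them into rotations about $y$. Hence

$$
D(g)=e^{-i\varphi\hat S_z}e^{-i\vartheta\hat S_y}e^{-i\chi\hat S_z}
$$

is cheap when its angles are read from uniform grids.

Let $M$ be a power of two with $2R<M\le4R$. Take $\varphi,\chi$ uniformly from $4\pi t/M$, for $0\le t<M$. Take $\vartheta$ from $(2t+1)\pi/(2M)$ with Fejér's weights, which are positive and integrate polynomials in $\cos\vartheta$ of degree below $M$ exactly [23].

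For spin $k\le R$, the averages over $\varphi,\chi$ annihilate every entry of $D^k$ except $D^k_{00}$. That entry is a polynomial of degree $k$ in $\cos\vartheta$. This finite average $\mathbb E_g$ therefore equals the Haar average on all spins up to $R$. Its index state is prepared by $O(\log n)$ table gates.

### 2. Subroutine (V)

We use the following result (Theorems 1.1 and 2.6 of Ref. [10]; see also Theorem 7.9 of Ref. [9]).

> For $0<\epsilon<1/10$, a circuit with $\mathrm{polylog}((R+2)/\epsilon)$ gates and qubits approximates the Clebsch–Gordan transform $\mathcal C$ on all superpositions of labels with $2\ell_1+2\ell_2\le R$. Its error in norm, on data and work qubits together, is at most $\epsilon$.

A phase $(-1)^{\ell_1+\ell_2-\ell}$ converts its convention to that of Eq. (1). Set $\epsilon=1/(20n)$.

Copy $\ell_1,\ell_2$ before this circuit, and add them to the copy modulo two afterwards. Require that the copy and the work qubits vanish and that the output labels be valid. This block-encodes an operator $\tilde{\mathcal C}$ that preserves $\ell_1,\ell_2$. Each of its blocks is within $\epsilon$ of the corresponding block of $\mathcal C$.

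The convex combination

$$
B=\mathbb E_g\ D(g)^\dagger\,\tilde{\mathcal C}\,\big(D(g)\otimes D(g)\big)
$$

has a cheap block encoding. Its dependence on $g$ involves only spins up to $\ell+\ell_1+\ell_2\le R$, so $B$ commutes exactly with rotations. By Schur's lemma, its blocks are

$$
B_{\ell_1\ell_2\ell}=c(\ell_1,\ell_2,\ell)\,\big(W^{\ell_1\ell_2}_\ell\big)^\dagger,\qquad|c-1|\le\epsilon . \tag{11}
$$

The bound holds because averaging fixes $\mathcal C$ and does not increase norms.

For fixed labels, $c$ is a fixed number. Apply Lemma 1 to $B^\dagger$ with $R=n$ and $\sigma=|c|$, and cancel the remaining phase. This gives (V).

### 3. Subroutine (M)

Apply $B$ at every vertex of a balanced tree on the $L$ qubits, with $R=s$ equal to the number of leaves of that vertex. Copy the root spin into the output register, and apply the adjoint block encodings in reverse order.

By Eq. (11), the resulting block is $\sum_KH_K\otimes|K\rangle$. The operator $H_K$ is supported on total spin $K$ and is diagonal in the basis of the tree. Its eigenvalues in that sector are products of factors $|c|^2$. They are independent of $m$ and at least $(1-\epsilon)^{2L}\ge9/10$.

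Next, average over permutations by sorting random keys [24]. Give each qubit a uniform key of $\lceil2\log_2L\rceil$ bits. Sort the keys with Batcher's network, carrying the qubits along and recording the comparisons, and flag any tie. Apply the preceding block encoding, reverse the network, and undo the preparation of the keys.

The keys are distinct with a known probability $p\ge1/2$, and distinct keys give a uniformly random permutation. By Schur–Weyl duality, permutations act irreducibly on the multiplicity space of each $K$. The block therefore becomes

$$
\sum_Kp\,e_K\,\Pi_K\otimes|K\rangle,
$$

where $e_K\ge9/10$ is the mean eigenvalue of $H_K$ in its sector.

The remaining error depends on $K$ alone. One table gate on a flag multiplies the term $K$ by $1/(4pe_K)\le1$. The block is now exactly one quarter of the isometry (M), and Lemma 1 removes this factor. Every step has width $\tilde O(L)$ and depth $\tilde O(1)$.

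## References

1. A. Carbone, D. E. Galli, M. Motta and B. Jones, arXiv:2202.09479.
2. A. Bärtschi and S. Eidenbenz, arXiv:1904.07358.
3. D. Marti-Dafcik, H. G. A. Burton and D. P. Tew, arXiv:2404.18878.
4. W. Tao, J. Wang and F. Zuo, arXiv:2608.22892.
5. Y. Huang, W. Zi, J. He, Z. Ye and S. Zheng, arXiv:2611.27640.
6. D. Bacon, I. L. Chuang and A. W. Harrow, Phys. Rev. Lett. **97**, 170502 (2006).
7. A. Wills and S. Strelchuk, arXiv:2305.04069.
8. M. L. Sims-Goh, F. Hasselgren and H. Jnane, arXiv:2611.30014.
9. A. Prakash, S. Sureshbabu, A. Buts and S. Chakrabarti, arXiv:2612.17727.
10. C. Guan and A. Katiyar, arXiv:2612.37284.
11. A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).
12. A. M. Childs and N. Wiebe, Quantum Inf. Comput. **12**, 901 (2012).
13. G. Brassard, P. Høyer, M. Mosca and A. Tapp, arXiv:quant-ph/0005055; D. W. Berry *et al.*, STOC 2014; A. Gilyén, Y. Su, G. H. Low and N. Wiebe, STOC 2019.
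14. J. Schwinger, *On Angular Momentum* (1952).
15. W. A. Simon *et al.*, arXiv:2503.11641.
16. A. F. Izmaylov *et al.*, J. Chem. Theory Comput. **16**, 190 (2020); I. Kerenidis and A. Prakash, arXiv:2202.00054.
17. D. D. Sleator and R. E. Tarjan, J. Comput. Syst. Sci. **26**, 362 (1983).
18. M. Möttönen *et al.*, Quantum Inf. Comput. **5**, 467 (2005).
19. A. Schönhage and V. Strassen, Computing **7**, 281 (1971).
20. L. Grover and T. Rudolph, arXiv:quant-ph/0208112; M. Ozols, M. Roetteler and J. Roland, arXiv:1103.2774; Y. R. Sanders *et al.*, Phys. Rev. Lett. **122**, 020502 (2019).
21. K. Schulten and R. G. Gordon, J. Math. Phys. **16**, 1961 (1975).
22. G. Racah, Phys. Rev. **62**, 438 (1942); NIST Digital Library of Mathematical Functions, Eqs. 34.2.4 and 34.4.2.
23. L. Fejér, Math. Z. **37**, 287 (1933).
24. D. W. Berry *et al.*, npj Quantum Inf. **4**, 22 (2018); K. E. Batcher, AFIPS Conf. Proc. **32**, 307 (1968).
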